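\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\TPO}{\ensuremath{\mathbf{(3+1)}}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[On-line Chain Partitions of Up-growing Orders]{On-line Chain Partitions of Up-growing Orders: Beyond Semi-orders and Below the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felsner, Kloch, Matecki and Micek proved that the on-line chain partition game on up-growing semi-orders of width $w$ has value $\lfloor\frac{1+\sqrt5}{2}w\rfloor$. We show that the value is the same on the larger class of all \TPO-free orders. We then show that randomization beats the golden ratio on orders with $2^{o(w)}$ points, and we find the optimal ratios. They are $1+1/e\approx1.3679$ for up-growing semi-orders and $\lambda\approx1.4659$ for up-growing interval orders, where $(\lambda-1)(1+\ln\frac{\lambda}{\lambda-1})=1$.
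\end{abstract}

\maketitle

\section{Introduction}

In the on-line chain partition game, Spoiler reveals the points of an order in sequence, each with its relations to the earlier points. Algorithm must place every point in a chain before it sees the next one, and may never move it. The \emph{value} of the game on a class of orders is the least number of chains that a deterministic Algorithm can guarantee on the members of width $w$. Off-line, $w$ chains suffice by Dilworth's Theorem.

Kierstead~\cite{Kie} showed that the value is finite for the class of all orders, and Bosek and Krawczyk~\cite{BK} bounded it by $w^{O(\log\log w)}$. The survey~\cite{survey} describes many variants of the game.

An on-line order is \emph{up-growing} if each point is maximal when it arrives. Felsner~\cite{Fel} introduced this restriction and proved that the value becomes $\binom{w+1}{2}$. Further results concern orders with no induced $\mathbf{(a+b)}$, the union of two mutually incomparable chains of sizes $a$ and $b$. The $\mathbf{(2+2)}$-free orders are the \emph{interval orders}, and the \TPO-free interval orders are the \emph{semi-orders}. For up-growing interval orders the value is $2w-1$, by Baier, Bosek and Micek~\cite{BBM}. For up-growing semi-orders it is $\lfloor\phi w\rfloor$ with $\phi=\frac{1+\sqrt5}{2}$, by Felsner, Kloch, Matecki and Micek~\cite{FKMM}.

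The proof in~\cite{FKMM} uses both forbidden configurations. Our first result is that only one is needed.

\begin{theorem}\label{thm:det}
On up-growing \TPO-free orders of width $w$, the on-line chain partition game has value $\lfloor\phi w\rfloor$.
\end{theorem}

To get below $\phi w$, Algorithm has to use random bits. As usual, Spoiler is then \emph{oblivious}: the order and its presentation are fixed before the bits are drawn. For orders of height $2$ this is essentially the on-line matching problem of Karp, Vazirani and Vazirani~\cite{KVV}. We know of no earlier randomized bounds for up-growing semi-orders or interval orders of arbitrary height. Let $\lambda\approx1.4659$ be the unique number greater than $1$ with
\begin{equation}\label{eq:lambda}
\int_0^1\min\Bigl(\lambda,\frac{\lambda-1}{1-x}\Bigr)\,dx=(\lambda-1)\Bigl(1+\ln\frac{\lambda}{\lambda-1}\Bigr)=1.
\end{equation}
This constant, with the same profile under the integral, occurs in the work of Englert, \"Ozmen and Westermann~\cite{EOW} on scheduling with a reordering buffer.

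\begin{theorem}\label{thm:rand}
Consider up-growing semi-orders with $c=1+1/e$, or up-growing interval orders with $c=\lambda$. For every $\eps>0$ there is a constant $C$ such that the following hold.
\begin{enumerate}
\item For every $n\geq2$ there is a randomized algorithm which, on each such order of width $w$ with at most $n$ points, uses at most $(c+\eps)w+C\ln n$ chains with probability at least $1-1/n$.
\item For all large $w$, every randomized algorithm uses at least $(c-\eps)w$ chains in expectation on some such order of width $w$ with at most $w^C$ points.
\end{enumerate}
\end{theorem}

No algorithm uses more than $n$ chains, so (i) also bounds the expectation. Thus for $n=2^{o(w)}$ the ratios $\phi$ and $2$ drop to $1+1/e$ and $\lambda$.

Three natural strengthenings are false. Theorem~\ref{thm:det} fails for $\mathbf{(4+1)}$-free orders (Proposition~\ref{prop:41}). The ratio $1+1/e$ does not extend to \TPO-free orders (Proposition~\ref{prop:stairs}). The term $C\ln n$ cannot be replaced by $o(\ln n)$ (Proposition~\ref{prop:log}). We do not determine the randomized ratio for \TPO-free orders; it lies between $1.377$ and $\phi$.

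\section{Up-growing \TPO-free Orders}

\subsection{Outline}
After some preliminaries in Sect.~\ref{ss:basic}, we treat the lower bound in Sect.~\ref{ss:detlow} and the upper bound in Sect.~\ref{ss:detup}. The alternating paths, the system of inequalities and the plan of the count in the upper bound come from~\cite{FKMM}. The algorithm and the layers used there depend on down sets being nested. We use a different algorithm and show that the few down sets which matter are comparable with all others.

\subsection{Basic Facts}\label{ss:basic}
For a point $x$ of an order $P$ put $x\dn=\{y:y<x\}$, $x\up=\{y:y>x\}$ and $\rk(x)=|x\dn|$. In an up-growing order the rank of a point never changes. An order is an interval order exactly when its down sets, or equivalently its up sets, are linearly ordered by inclusion.

We call $x$ \emph{deep} if $x<y<z$ for some $y,z$. The largest point of a chain is its \emph{top}. The \emph{predecessor} and \emph{successor} of a point in a chain partition are its neighbors in its chain. The following observations are standard.

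\begin{fact}\label{f:basic}
Let $P$ be \TPO-free.
\begin{enumerate}
\item If $v\dn\not\subseteq u\dn$, in particular if $\rk(v)>\rk(u)$, then $v\up\subseteq u\up$.
\item Every deep point is below every maximal point.
\item The points that are neither deep nor maximal form an antichain.
\end{enumerate}
\end{fact}
\begin{proof}
(i) If $a<v<b$, $a\not<u$ and $u\not<b$, then $u$ is incomparable with $a,v,b$. (ii) If $x<y<z$ and a maximal point is not above $x$, then it is incomparable with $x,y,z$. (iii) A point below a non-maximal point is deep.
\end{proof}

\subsection{The Lower Bound}\label{ss:detlow}
By \cite[Theorem 1.1]{FKMM}, Spoiler can force $\lfloor\phi w\rfloor$ chains with an up-growing semi-order of width $w$. This is the lower bound in Theorem~\ref{thm:det}. Once \TPO{} is allowed, Spoiler can force more.

\begin{proposition}\label{prop:41}
Spoiler can force $5m$ chains with an up-growing order of width $3m$ and height $3$. Such an order is $\mathbf{(4+1)}$-free.
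\end{proposition}
\begin{proof}
Spoiler presents an antichain $A$ of size $3m$ and then five antichains $B,B',C,C',B''$ of size $m$. Their points have down sets
\[
A,\qquad A_1,\qquad A\cup B\cup B',\qquad A\cup B_1,\qquad A_1\cup A_2,
\]
respectively. Here $A_1\subseteq A$, $B_1\subseteq B\cup B'$ and $A_2\subseteq A-A_1$ have size $m$. Each is chosen when first needed, so as to contain as many points that already have a successor as possible. The relations $A_1<B'$, $A_2<B''$, $A-A_1-A_2<B$, $B_1<C'$ and $(B\cup B')-B_1<C$ give a partition into $3m$ chains.

If $C\cup C'$ has at most $m$ predecessors in $A-A_1$, then all of Algorithm's predecessors lie in $A_1\cup A_2\cup B_1$. Otherwise every predecessor outside $A_1$ precedes a point of $C\cup C'$. In both cases at most $3m$ of the $8m$ points have a successor.
\end{proof}

\subsection{The Upper Bound}\label{ss:detup}
Let $P_x$ be the order presented up to and including $x$.

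\medskip\noindent\textbf{Algorithm \ALG:} If no top is below the new point $x$, open a new chain. Otherwise consider the tops of largest rank among those below $x$. Put $x$ on one of them, if possible on one that is not deep in $P_x$.

\begin{proposition}\label{prop:det}
If $P$ is up-growing, \TPO-free and of width $w$, then \ALG{} partitions it into at most $\phi w$ chains.
\end{proposition}

Discard the points presented after the last chain was opened. A \emph{final top} is a top at the end of the game.

\begin{fact}\label{f:top}
No final top is deep. If $t$ is a final top and $t<x$, then $x$ has an \ALG-predecessor $u$ such that $\rk(u)\geq\rk(t)$ and $u$ is not deep in $P_x$.
\end{fact}
\begin{proof}
The last point is maximal and is above no final top, so the first claim follows from Fact~\ref{f:basic}(ii). The top $t$ was available to $x$, so $u$ exists and $\rk(u)\geq\rk(t)$. If the ranks are equal, then $u$ is not deep in $P_x$ by the tie-breaking rule. Otherwise $u\up\subseteq t\up$, and $u$ is not deep at all.
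\end{proof}

Fix a partition $\OO$ of $P$ into $w$ chains. From the least point $y_1$ of each \ALG-chain, follow the sequence $y_1,u_1,y_2,u_2,\ldots$ as long as it is defined, where $u_i$ is the $\OO$-predecessor of $y_i$ and $y_{i+1}$ is the \ALG-successor of $u_i$. Both steps are injective, and $y_1$ is not an \ALG-successor. Hence, over all sequences, no point occurs twice as a $y$ or twice as a $u$.

At most $w$ sequences stop at a $y$, since that point is least in its $\OO$-chain. The others have the form $(y_1,u_1,\ldots,y_m,u_m)$, where the \emph{end} $u_m$ is a final top. We call them \emph{paths}, and we may assume that there is at least one.

Let $r_0<\dots<r_s$ be the ranks of the ends, and let $t_j$ be an end of rank $r_j$. Let $x_j$ be the number of paths whose end has rank at least $r_j$, and put $x_j=0$ for $j>s$. Then \ALG{} uses at most $w+x_0$ chains.

\begin{lemma}\label{l:ineq}
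$x_0+\dots+x_j+(x_j-x_{j+1})\leq w$ for all $j\geq0$.
\end{lemma}

The proof needs one more fact. Call a point $u_i$ of a path \emph{bad} if $y_{i+1}$ exists and is presented before $y_i$. Ends are not bad.

\begin{fact}\label{f:bad}
Let $0\leq j\leq s$. Every path counted by $x_j$ has a bad point of rank $r_j$. Moreover, $t_j\dn$ is comparable under inclusion with the down set of every point.
\end{fact}
\begin{proof}
Take the least $i$ with $\rk(u_i)\geq r_j$. The \ALG-predecessor of $y_i$, if there is one, has rank less than $r_j$. So $u_i$ was no longer a top when $y_i$ arrived, which means that $u_i$ is bad. Also $t_j\not<y_i$ by Fact~\ref{f:top}, so $u_i\up\not\subseteq t_j\up$. Fact~\ref{f:basic}(i) gives $u_i\dn\subseteq t_j\dn$, and comparing sizes gives $u_i\dn=t_j\dn$.

If some $p\dn$ were incomparable with this set, Fact~\ref{f:basic}(i) would give $u_i\up=p\up=t_j\up$, a contradiction.
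\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ineq}]
The points of rank $r_0$ form an antichain containing $x_0$ bad points and $x_0-x_1$ ends. This settles $j=0$. The cases $j>s$ follow from $j=s$, so let $1\leq j\leq s$.

Let $M$ be the set of non-maximal points of rank greater than $r_0$. Their up sets lie in $t_0\up$, so they are not deep and $M$ is an antichain. It contains $x_1+\dots+x_j$ bad points of ranks $r_1,\ldots,r_j$ and $x_j-x_{j+1}$ ends of rank $r_j$. These points lie in distinct $\OO$-chains. It remains to find one further $\OO$-chain for each path.

Given a path, take the largest $i$ with $\rk(u_i)\leq r_0$. It exists by Fact~\ref{f:bad}.

\smallskip\noindent\textbf{Case 1.} \emph{$y_i$ is maximal.} Choose the $\OO$-chain of $y_i$. Its top is $y_i$ and its other points have rank at most $r_0$, so it avoids $M$.

\smallskip\noindent\textbf{Case 2.} \emph{$y_i$ is not maximal and $\rk(y_i)>r_j$.} Then $y_i\in M$. Choose its $\OO$-chain.

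\smallskip\noindent\textbf{Case 3.} \emph{$y_i$ is not maximal and $\rk(y_i)\leq r_j$.} Then $u_i$ is deep, so it is not the end. Since $\rk(u_{i+1})>r_0$, we have $y_{i+1}\in u_{i+1}\up\subseteq t_0\up$. By Fact~\ref{f:top}, $u_i$ is not deep in $P_{y_{i+1}}$. Let $k>i$ be the largest index such that $u_i$ is not deep in $P_{y_k}$. Then $u_k\in M$, and $u_k$ is not bad by the maximality of $k$.

If $\rk(u_k)\geq r_j$, then Fact~\ref{f:bad} gives $y_i\dn\subseteq t_j\dn\subseteq u_k\dn$. Hence $u_i<u_k<y_k$, contrary to the choice of $k$. So $\rk(u_k)<r_j$. Choose the $\OO$-chain of $u_k$.

\smallskip
Within one case, different paths give different chains. The chains of Case~1 avoid $M$. Those of Case~2 meet $M$ in a point of rank greater than $r_j$. Those of Case~3 meet $M$ in a point of rank less than $r_j$ which is not bad. So all $x_0$ chains are distinct, and none was counted before.
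\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Multiply the $j$th inequality by $\phi^{-2j}$ and sum over $j\geq0$. We have $\sum_j\phi^{-2j}=\phi$, so for $i\geq1$ the coefficient of $x_i$ is $\phi^{-2i}(\phi+1-\phi^2)=0$. What remains is $(\phi+1)x_0\leq\phi w$. Thus $w+x_0\leq w+w/\phi=\phi w$. This also proves Theorem~\ref{thm:det}.
\end{proof}

\section{Randomized Chain Partitions}

\subsection{Outline}
Sect.~\ref{ss:low} contains the lower bounds. In Sect.~\ref{ss:alg} we describe a recursive algorithm. It removes an antichain $D$ from the bottom of the order, partitions the rest, and attaches the resulting chains to points of $D$. The attachments are found by rounding a fractional assignment. We give this assignment for interval orders in Sect.~\ref{ss:int} and for semi-orders in Sect.~\ref{ss:semi}.

\subsection{The Lower Bounds}\label{ss:low}
By averaging, it is enough to give a random order that is hard for every deterministic algorithm.

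\begin{proposition}\label{prop:stairs}
With $O(w)$ points, an oblivious Spoiler can force an expected number of
\begin{enumerate}
\item $(1+1/e)w-O(1)$ chains on up-growing semi-orders of width $w$;
\item $1.377w-O(1)$ chains on up-growing \TPO-free orders of width $w=5m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give the points hidden weights in $[0,1]$. Charge each point the weight of its predecessor, or $1$ if it opens a chain. The number of chains is at least the total charge minus the total weight. If, given the order seen so far, every point below the new point has expected weight at least $\pi$, then the expected charge of the new point is at least $\pi$.

We use the triangular instance of~\cite{KVV}. To present a \emph{staircase} over an $m$-element antichain $X$, number $X$ uniformly at random as $x_1,\ldots,x_m$. Then, for $i=m,\ldots,1$, present a point whose down set meets $X$ in $\{x_1,\ldots,x_i\}$. These new points form an antichain. Suppose that $x_1,\ldots,x_k$ have weight $a$ and the rest of $X$ has weight $0$. At step $i$, each point of $X$ below the new point has expected weight $a\min(1,k/i)$, and
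\begin{equation}\label{eq:stairs}
\sum_{i=1}^m a\min(1,k/i)-ak=ak\ln(m/k)-O(1).
\end{equation}

(i) Present an antichain of size $w$ and a staircase over it. This is a semi-order of width $w$. Apply \eqref{eq:stairs} with $a=1$ and $k=\lceil w/e\rceil$.

(ii) Present an antichain $A$ of size $5m$. Label it uniformly at random as a set $Z$ of size $m$ and points $u_1,v_1,\ldots,u_{2m},v_{2m}$. Then present in turn:
\begin{itemize}
\item for $i=2m,\ldots,1$, a point $y_i$ with down set $Z\cup\{u_j,v_j:j\leq i\}$;
\item a set $B$ of $m$ points with down set $Z$;
\item a staircase over $B$, with its points also above $A$;
\item a staircase over $V=\{v_1,\ldots,v_{2m}\}$, with its points also above $Z$.
\end{itemize}
The order is covered by the $2m$ chains $u_i<y_i$, by $m$ chains through $Z$ and $B$, and by $2m$ chains starting in $V$. Every $3$-element chain runs from $Z$ to the first staircase. Every point is above all of $Z$ or below all of that staircase, so the order is \TPO-free.

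Give weight $1$ to $Z$ and to the first $m$ points in the staircase numbering of $V$. Give weight $1/4$ to the first $\lceil m/e\rceil$ points of $B$, and weight $0$ to the rest. The charges of $B$ cancel the weight of $Z$. When $y_i$ arrives, each point below it has expected weight $(m+i/2)/(m+2i)$. During the first staircase $u_j$ and $v_j$ are still indistinguishable, so every point of $A$ has expected weight at least $1/4$. Hence \eqref{eq:stairs} applies to both staircases. Up to $O(1)$, the expected number of chains is at least
\[
5m+\Bigl(\frac12+\frac38\ln5\Bigr)m+\frac{m}{4e}+m\ln2>6.888m>1.377w.\qedhere
\]
\end{proof}

Call $\rho$ \emph{attainable} if for every $w$ there is a random up-growing interval order of width $w$, with size bounded by a fixed polynomial in $w$, on which every deterministic algorithm uses at least $\rho w-O(1)$ chains in expectation.

\begin{proposition}\label{prop:intlow}
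If $\rho$ is attainable and $0<\eta<1$, then so is
\[
\rho'=\rho+\eta\bigl(1-\rho\eta+(\rho-1)\ln\eta\bigr).
\]
\end{proposition}
\begin{proof}
Put $h=\lceil\eta w\rceil$ and $k=w-h$. Spoiler presents
\[
(A,\ B_0,\ p_1,\ B_1,\ \ldots,\ p_k,\ B_k).
\]
Here $A$ is an antichain with a hidden uniformly random numbering $a_1,\ldots,a_w$, and $p_j\dn=\{a_1,\ldots,a_j\}$. The block $B_j$ is an independent copy of the random order for $\rho$ of width $h+j$, placed above all earlier points.

The down sets are nested and the size is polynomial. An antichain meeting $B_j$ lies in $B_j\cup\{p_{j+1},\ldots,p_k\}$, and $A\cup\{p_1,\ldots,p_k\}$ is covered by $w$ chains. So the width is $w$.

Let $T_j$ count the points of $B_0\cup\dots\cup B_j$ that open a chain or have their predecessor in $A$, and put $T_{-1}=0$. After $B_j$, exactly $T_j+j$ chains contain a point outside $A$. Given the past, Algorithm acts on $B_j$ as a deterministic on-line algorithm. Therefore
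\begin{equation}\label{eq:T}
\mathbb E\,T_j\geq\rho h+(\rho-1)j-O(1).
\end{equation}

While $B_j$ is presented, $H=\{a_{k+1},\ldots,a_w\}$ is a uniformly random $h$-subset of $A-\{a_1,\ldots,a_j\}$. So a predecessor chosen in $A$ lies outside $H$ with probability at least $q_j=1-h/(w-j)$. The final number of chains is at least $T_k+k+h$ minus the number of points of $H$ with a successor. Its expectation is thus at least
\[
w+\sum_{j=0}^kq_j\,\mathbb E(T_j-T_{j-1})\geq w+\rho hq_0+(\rho-1)\sum_{j=1}^kq_j-O(1).
\]
Here we summed by parts, using \eqref{eq:T} and $q_0\geq\dots\geq q_k=0$. Since $hq_0=\eta(1-\eta)w+O(1)$ and $\sum_jq_j=(1-\eta+\eta\ln\eta)w+O(1)$, the right side is $\rho'w-O(1)$.
\end{proof}

An antichain shows that $1$ is attainable. For $\eta=1-1/\lambda$, equation \eqref{eq:lambda} gives $\rho'-\lambda=(1-\eta^2+\eta\ln\eta)(\rho-\lambda)$, and the first factor lies in $(0,1)$. Iterating gives attainable numbers that tend to $\lambda$. Together with Proposition~\ref{prop:stairs}(i), this proves Theorem~\ref{thm:rand}(ii).

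As $3/2>\lambda$, the next statement shows that the logarithmic term is needed for both classes.

\begin{proposition}\label{prop:log}
For every randomized algorithm and every $w$, there is an up-growing semi-order of width $w$ with at most $2w4^w$ points on which it uses at least $\lfloor3w/2\rfloor$ chains with probability at least $1/2$.
\end{proposition}
\begin{proof}
Let $k=\lfloor w/2\rfloor$. A block consists of an antichain $A$ of size $w$, then $k$ points above $A$, then $k$ points above a random $k$-subset $X$ of $A$. With probability at least $2^{-w}$, the set $X$ contains all predecessors in $A$ of the first $k$ points. In that case the block meets at least $w+k$ chains. Stack $4^w$ independent blocks, each above all earlier ones.
\end{proof}

\subsection{The Algorithm}\label{ss:alg}
Fix $0<\eps\leq1/100$ and $n\geq2$, and put $\Delta=\lceil4\eps^{-6}\ln n\rceil$. Write $\omega(P)$ for the width of $P$ and $\nu(P)$ for its number of non-maximal points. Define the \emph{budget}
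\[
K(P)=\Delta+\omega(P)+\lfloor I(P)\rfloor+\lfloor G(P)\rfloor,
\]
where, with $\gamma=\lambda-1+12\eps$,
\begin{align*}
I&=\gamma\omega, & G&=0 &&\text{for interval orders,}\\
I&=\min(\nu,\omega)/e, & G&=5\eps\min(\nu,2\omega) &&\text{for semi-orders.}
\end{align*}
None of these quantities increases on passing to a suborder, and $K\leq(c+12\eps)\omega+\Delta$. For Theorem~\ref{thm:rand}(i) it suffices to stay within the budget with probability at least $1-1/n$.

While $P$ is an antichain, each point gets its own chain. Let $D$ be the down set of the first non-minimal point, and put $d=|D|$. The algorithm partitions the on-line order $Q=P-D$ recursively. This agrees with its earlier moves, because $Q$ is still an antichain when $D$ becomes known. Since down sets are nested, every non-minimal point of $Q$ is above all of $D$.

The chains of $Q$ are attached to $D$ by means of \emph{requests}. A request specifies a set $N\subseteq D$. It receives a previously unused point of $N$, and \emph{fails} only if there is none. A \emph{spare request} has $N=D$. When $D$ becomes known, the algorithm makes $\Delta$ spare requests. It then performs the following steps for each point $y$ of $Q$ in order, starting with those already present. In these steps $Q$ is taken up to and including $y$.
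\begin{enumerate}
\item If $y$ increases $\omega(Q)$, make a \emph{main request} with $N=y\dn\cap D$.
\item Make spare requests until the total number of requests is $K(Q)$.
\item If $y$ is minimal in $Q$, then it is isolated in $Q$ and has made a main request. Assign this request to $y$. If $y$ is not minimal in $Q$ but opens a chain of $Q$, assign to it any unassigned request, if there is one.
\item If $y$ was assigned a request that received a point, attach the chain of $y$ to that point.
\end{enumerate}
Requests not assigned to minimal points have $N=D$, so all attachments are legal. The points of $Q$ presented before $D$ became known have $N=\emptyset$, so no earlier move is changed.

Let $F$ be the number of failed requests and $U$ the number of unused points of $D$. If the partition of $Q$ always stays within its budget, then each of its chains is assigned a request. The number of chains of $P$ is then at most
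\begin{equation}\label{eq:count}
d+F=K(Q)+U.
\end{equation}

\begin{proposition}\label{prop:layer}
The requests can be answered on-line so that, with probability at least $1-3n^{-6}$, we have $d+F\leq K(P)$ after every round in which $D$ is known.
\end{proposition}

The requests at every level of the recursion depend only on the input, and there are at most $n$ levels. So Proposition~\ref{prop:layer}, a union bound and induction from the last level give Theorem~\ref{thm:rand}(i).

If $d\leq\Delta$, then the first $\Delta$ requests make $U=0$, and the proposition is clear. From now on $d>\Delta$. Then $\eps d>7$, and there are fewer than $3n$ requests. We need two tools.

\begin{fact}\label{f:hall}
If $i\geq1$ main requests each have $|D-N|\geq u$, then $i+u\leq\omega(P)$.
\end{fact}
\begin{proof}
For $u=0$ use $i\leq\omega(Q)$. For $u>0$ the requests come from minimal points of $Q$, and their sets are nested. These points form an antichain together with the points of $D$ outside the largest of the sets.
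\end{proof}

The second tool is a version of the marking scheme of Cohen and Wajc~\cite{CW}. We write $x^+=\max(x,0)$.

\begin{lemma}\label{l:round}
Suppose that the $j$th request of a fixed sequence comes with a vector $f_j\colon D\to[0,1/(\eps d)]$ which is supported on its set $N$ and has sum at most $1$. There is a randomized on-line way to answer the requests with the following property. For each $m$ and $X\subseteq D$, with probability at least $1-(m+1)e^{-2\eps^6d}$, the number of unused points of $X$ after $m$ requests is at most
\[
\sum_{v\in X}\Bigl(1-\sum_{j\leq m}f_j(v)\Bigr)^++2\eps d.
\]
\end{lemma}
\begin{proof}
Define $g_j$ by $\sum_{i\leq j}g_i(v)=(1-\eps)\min(1,\sum_{i\leq j}f_i(v))$, and put $p_j(v)=1-\sum_{i<j}g_i(v)\geq\eps$. Request $j$ marks at most one point, choosing each unmarked $v$ with probability $g_j(v)/p_j(v)$. If these numbers sum to more than $1$, marking stops for good. The request receives the point it has marked if that point is unused. Otherwise it receives any unused point of $N$, if there is one. Thus all marked points are used.

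Let $\xi_j(v)$ indicate that, just before request $j$, marking has not stopped and $v$ is unmarked. Since $1-\sum a_v\leq\prod(1-a_v)$ for $a_v\in[0,1]$, induction on $j$ gives
\[
\mathbb E\prod_{v\in Y}\xi_j(v)\leq\prod_{v\in Y}p_j(v)\qquad\text{for all }Y\subseteq D.
\]
For $a_v\geq0$, expand $\exp\sum a_v\xi_j(v)=\prod(1+(e^{a_v}-1)\xi_j(v))$. Its expectation is at most that for independent indicators with means $p_j(v)$. Hence Hoeffding's bound~\cite{Hoe} holds for the upper tail:
\[
\Pr\Bigl[\sum a_v\xi_j(v)>\sum a_vp_j(v)+t\Bigr]\leq\exp\Bigl(-2t^2\Big/\sum a_v^2\Bigr).
\]

Take $a_v=g_j(v)/p_j(v)\leq1/(\eps^2d)$ and $t=\eps$. This shows that marking stops at request $j$ with probability at most $e^{-2\eps^6d}$. Finally take $j=m+1$, the indicator vector of $X$ and $t=\eps d$, and use $p_{m+1}(v)\leq(1-\sum_{j\leq m}f_j(v))^++\eps$.
\end{proof}

Each main request will be given its own vector. In addition, whenever $I(Q)$ grows, we pour the increment continuously onto $D$, possibly wasting some of it. We call this mass the \emph{stream}. Each completed unit of the stream raises $\lfloor I(Q)\rfloor$ by one and becomes the vector of the corresponding spare request. All other spare requests get the zero vector.

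Let the \emph{load} $\ell(v)$ be the total mass that $v$ has received from main requests and from the stream. Less than one unit of the stream is incomplete. So for a fixed moment and a fixed $X\subseteq D$, with probability at least $1-3n^{-7}$,
\begin{equation}\label{eq:round}
|\{v\in X:v\text{ is unused}\}|\leq\sum_{v\in X}(1-\ell(v))^++2\eps d+1.
\end{equation}

\subsection{The Upper Bound for Interval Orders}\label{ss:int}
Here each main request is followed by $\gamma$ units of the stream, and we keep all loads equal. For a main request with $|D-N|=u$ put
\[
\delta=\min\bigl((1+\gamma)/d,\ \gamma/u\bigr),\qquad\text{where }\gamma/0=\infty.
\]
Its vector equals $\min(\delta,1/|N|)$ on $N$. The stream, poured in fixed proportions, brings the gain of every point of $D$ up to $\delta$. This takes $\max(\delta u,\delta d-1)\leq\gamma$ units, and the rest is wasted. Since $\delta\leq\delta/\gamma\leq4/d$, all vectors satisfy the assumption of Lemma~\ref{l:round}.

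\begin{proof}[Proof of Proposition~\ref{prop:layer} for interval orders]
Fix a round and let $w=\omega(P)\geq d$. Append imaginary main requests with $N=D$, each with its stream and spare requests, until there are $w$ main requests. This does not decrease $F$, and there are now $K(P)$ requests. It suffices to show that they use all of $D$.

Consider the first $k=w-\lceil5\eps w\rceil$ main requests, sorted by decreasing $u$. By Fact~\ref{f:hall} the $i$th of them has $u\leq w-i$. After these requests and their stream, the common load is at least
\[
\sum_{i=1}^k\min\Bigl(\frac{1+\gamma}{w},\frac{\gamma}{w-i}\Bigr)\geq\int_0^{k/w}\min\Bigl(1+\gamma,\frac{\gamma}{1-x}\Bigr)\,dx\geq1.
\]
Indeed, the integral over $[0,1]$ is at least $1+12\eps$ by \eqref{eq:lambda}, the integrand is at most $2$, and $1-k/w\leq6\eps$.

By \eqref{eq:round}, at most $2\eps w+1$ points are unused at that moment. At least $5\gamma\eps w-1\geq2\eps w+1$ spare requests follow, and they use all these points. A union bound over the rounds completes the proof.
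\end{proof}

\subsection{The Upper Bound for Semi-orders}\label{ss:semi}
For the analysis, list $D$ by decreasing final up sets. Each set $N$ is an initial segment of this list, and so is the set of deep points of $D$ at any time. Extend the list to $D^*$ by $b=\lceil\eps d\rceil$ dummy points at the front and $b$ at the back. Let $N^*$ be $N$ together with the front dummies. In a given round, the \emph{active} points are the dummies and the points of $D$ that are not deep in $P$, the new point included. By Fact~\ref{f:basic}(ii), every request of the round has all inactive points in its set $N$.

Mass is distributed by two rules, which do not require knowledge of the list.
\begin{itemize}
\item A main request gives $1/a$ to each of the $a$ active points of $N^*$. It also creates a \emph{debt} of $1/a$ to each point of $D^*-N^*$. Debts to inactive points are cancelled.
\item The stream repays an outstanding debt whose request has the largest $N$, flowing evenly onto the active points of $D^*-N^*$. If there is no debt, it flows evenly onto all active points.
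\end{itemize}
Mass on dummies is wasted. All mass is spread evenly over at least $b$ points, so Lemma~\ref{l:round} applies. No debt is overpaid, so the load is non-increasing along the active points of $D^*$.

\begin{lemma}\label{l:semi}
After every round, the set $X$ of active points of $D$ satisfies
\[
\omega(Q)+I(Q)+\sum_{v\in X}(1-\ell(v))^+\leq\omega(P)+I(P)+2b.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:layer} for semi-orders]
With probability at least $1-3n^{-6}$, inequality \eqref{eq:round} holds after every round for the current set $X$. Assume this. Since $d\leq K(P)$ and $K(P)$ never decreases, we need only consider rounds in which a request fails. After such a round all unused points lie in $X$. If $X=\emptyset$, we are done by \eqref{eq:count}.

Otherwise $Q$ has no $3$-element chain, since its middle point would be above $D$ and would make all of $D$ deep. So $\nu(P)=\nu(Q)+d\leq2\omega(P)$, and hence $G(P)\geq G(Q)+5\eps d$. Now \eqref{eq:round} and Lemma~\ref{l:semi} give
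\[
K(Q)+U\leq\Delta+\omega(P)+I(P)+G(P)+2b+1-3\eps d\leq K(P)+5-\eps d\leq K(P).\qedhere
\]
\end{proof}

It remains to prove Lemma~\ref{l:semi}. Fix the round. Let $h$ be the number of points of $X$ with load less than $1$. The lemma is clear if $h=0$, so let $h\geq1$. These $h$ points and the back dummies form a final segment $H$ of $D^*$. All points of $H$ have load less than $1$ and have always been active. The total mass distributed is $\omega(Q)+I(Q)$, so the left side in the lemma is at most
\begin{equation}\label{eq:outside}
h+b+(\text{mass placed outside }H).
\end{equation}

Sort the main requests by increasing $N$ and set aside the first $\omega(P)-h$ of them, or all if there are fewer. Each of these contributes at most $1$ to \eqref{eq:outside}. Call the others \emph{high}. There are at most $h$ high requests, and by Fact~\ref{f:hall} the $i$th of them has $|N\cap H|\geq i$.

From now on, we measure masses and numbers of points in units of
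\[
\beta=\min(\nu(P),\omega(P))+2b.
\]
Let $J$ be the mass placed outside $H$ by the high requests and the stream. Since $b+\beta/e\leq I(P)+2b$, it suffices to show that $J\leq1/e$.

Let $\eta$ be the size of $H$ and put $\sigma=1-\eta$. Both are positive, because of the dummies. At any moment up to the end of the fixed round, let $R$ be the number of active points outside $H$, and let $s/e$ be the amount of stream poured so far. No point of $Q$ is deep, as $X\neq\emptyset$. By Fact~\ref{f:basic}(iii), the active points of $D$ and the currently non-maximal points of $Q$ form an antichain of non-maximal points of $P$. Therefore
\begin{equation}\label{eq:Rs}
R+s\leq\sigma.
\end{equation}

Define the \emph{surplus} of a high request as the mass it places outside $H$, minus $\sigma$ times its total mass. Let $S$ be the sum of all surpluses and of the stream placed outside $H$. The high requests have total mass at most $\eta$, so
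\begin{equation}\label{eq:J}
J\leq\sigma\eta+S.
\end{equation}

A \emph{wave} is a maximal period during which a debt of some high request is outstanding. Every high request creates a debt to the back dummies, so it starts a wave or occurs during one. Only the last wave can be unfinished. Put $\theta=\ln(1/\sigma)-\eta$.

\begin{fact}\label{f:wave}\leavevmode
\begin{enumerate}
\item Outside waves, the fraction of the stream placed outside $H$ is at most $\min\bigl(\sigma,\ \sigma-s+(1-\sqrt\eta)^2\bigr)$.
\item A wave that starts at $s=s_0$ adds at most $\theta(\sigma-s_0)$ to $S$.
\item If this wave finishes at $s=s_1$, it adds at most $(\sigma-s_0)(s_1-s_0)/e$ to $S$.
\end{enumerate}
\end{fact}
\begin{proof}
(i) The stream flows evenly onto a final segment of the active points. By \eqref{eq:Rs}, the fraction is at most $R/(R+\eta)\leq1-\eta/(1-s)\leq\sigma$. For the second bound use $\eta/(1-s)+(1-s)\geq2\sqrt\eta$.

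(ii) During a wave, the stream repays debts of requests whose sets meet $H$, so all of it lands in $H$. Consider a high request for which $N\cap H$ has size $t$. It has mass $1/\beta$ and places a fraction $R/(R+t)$ of it outside $H$. During the wave $R\leq R_0:=\sigma-s_0$, and the $i$th high request has $t\geq i/\beta$. So the surpluses sum to at most
\[
\int_0^\infty\Bigl(\frac{R_0}{R_0+t}-\sigma\Bigr)^+dt=\theta R_0.
\]

(iii) The same request creates a total debt of $\frac1\beta\cdot\frac{\eta-t}{R+t}$, and its surplus is $\frac1\beta\cdot\frac{R\eta-\sigma t}{R+t}$. As $R\leq\sigma$, the surplus is at most $R\leq R_0$ times the debt. Debts to points of $H$ are never cancelled, so in a finished wave the debts of high requests total at most $(s_1-s_0)/e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:semi}]
We show that $J\leq1/e$, using the identity
\begin{equation}\label{eq:id}
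\sigma\eta+\frac{\sigma^2}{e}=\frac{1+\eta z}{e},\qquad\text{where }z=(e-1)\sigma-1=(e-2)\sigma-\eta.
\end{equation}

\smallskip\noindent\textbf{Case 1.} $z\leq0$. Let $s_0\in[0,\sigma]$ be the start of the unfinished wave, or the final value of $s$ if there is no such wave. By Fact~\ref{f:wave},
\[
S\leq\sigma s_0/e+\theta(\sigma-s_0)\leq\max(\sigma^2/e,\ \theta\sigma).
\]
By \eqref{eq:J} and \eqref{eq:id}, we get $J\leq\max\bigl((1+\eta z)/e,\ \sigma\ln(1/\sigma)\bigr)\leq1/e$.

\smallskip\noindent\textbf{Case 2.} $z>0$. Put $\kappa=\max\bigl(e\theta,(1-\sqrt\eta)^2\bigr)$. We first check that
\begin{equation}\label{eq:kappa}
\kappa\leq\sigma\qquad\text{and}\qquad(\sigma-\kappa)^2\geq2\eta z.
\end{equation}
If $\kappa=(1-\sqrt\eta)^2$, then $\sigma-\kappa=2\sqrt\eta\,(1-\sqrt\eta)$, and \eqref{eq:kappa} follows from
\[
2(1-\sqrt\eta)^2=(1-2\sqrt\eta)^2+2\sigma-1\geq z.
\]
Suppose that $\kappa=e\theta$. We have $0<z\leq\frac34\sigma-\eta$, so $\eta/\sigma<\frac34$ and $\eta<\frac37$. Hence
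\[
\theta=\sum_{i\geq2}\frac{\eta^i}{i}\leq\eta^2\Bigl(\frac12+\frac{\eta}{3\sigma}\Bigr)\leq\frac{9\eta}{28},
\]
which gives $\kappa\leq\frac78\eta<\sigma$. Now \eqref{eq:kappa} follows from
\[
\bigl(\sigma-\tfrac78\eta\bigr)^2-2\eta\bigl(\tfrac34\sigma-\eta\bigr)=\bigl(\sigma-\tfrac{13}{8}\eta\bigr)^2+\tfrac18\eta^2\geq0.
\]

Let $\psi(s)=\min(\sigma,\sigma+\kappa-s)$. By Fact~\ref{f:wave}(i), outside waves $S$ grows at rate at most $\psi(s)/e$ with respect to $s$. By parts (ii) and (iii), a finished wave adds at most
\[
\frac1e(\sigma-s_0)\min(\kappa,s_1-s_0)\leq\frac1e\int_{s_0}^{s_1}\psi(s)\,ds,
\]
because $\psi\geq\sigma-s_0$ on $[s_0,s_0+\kappa]$. An unfinished wave adds at most $\kappa(\sigma-s_0)/e\leq\frac1e\int_{s_0}^\sigma\psi(s)\,ds$, because $\psi\geq\kappa$ on $[0,\sigma]$. Altogether, by \eqref{eq:kappa},
\[
S\leq\frac1e\int_0^\sigma\psi(s)\,ds=\frac1e\Bigl(\sigma^2-\frac{(\sigma-\kappa)^2}{2}\Bigr)\leq\frac{\sigma^2-\eta z}{e}.
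\]
With \eqref{eq:J} and \eqref{eq:id} this gives $J\leq1/e$.
\end{proof}

Proposition~\ref{prop:layer} now holds for both classes, and Theorem~\ref{thm:rand} follows.

\end{document}
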